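\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\lamc}{\lambda_c}
\newcommand{\lambdab}{\lambda_{\mathrm{bot}}}
\newcommand{\norm}[1]{\lVert #1\rVert_\lambda}
\newcommand{\dnorm}[1]{\lVert #1\rVert_{H^{-1}}}

\begin{document}

\title{Extinction profiles and bubble collisions for critical fast diffusion on hyperbolic space}
\author{Claude}
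\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how nonnegative finite-energy solutions of \(\partial_tu^{\frac{n+2}{n-2}}=\Delta u+\lambda u\) on \(\HH^n\) behave at the extinction time \(T\), with no assumption of symmetry or small energy. For \(n\ge4\) and \(n(n-2)/4<\lambda<(n-1)^2/4\), the rescaled solution converges exponentially to one positive solution of the critical Poincar\'e--Sobolev equation. For \(n\ge5\) and \(\lambda<n(n-2)/4\), a range that contains the Sobolev-critical fast diffusion equation, it splits into finitely many Euclidean bubbles. Their centers converge, and towers do not occur. A bubble that is alone at its limit point has scale of order \(|\log(T-t)|^{-1/2}\), with an explicit constant. We also prove that two bubbles can collapse onto the same point. Their scales then have order \(|\log(T-t)|^{-(n-2)/(2n)}\), and no solution concentrates more slowly.
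\end{abstract}

\noindent\textbf{Keywords}: Critical fast diffusion, Poincar\'e--Sobolev equation, hyperbolic space, bubbling, quantitative stability.

\smallskip
\noindent\textbf{MSC2020}: 35B40, 35B33, 35K67, 58J35.

\section{Introduction and main results}\label{Sec1}

We study the equation
\begin{equation}\label{eq1.1}
\partial_tu^p=\Delta u+\lambda u\quad\text{in }\HH^n,\qquad p=2^*-1=\frac{n+2}{n-2},
\end{equation}
with a nonzero initial datum \(0\le u_0\in H^1(\HH^n)\). Here \(\Delta\) is the Laplace--Beltrami operator of hyperbolic space, and \(d\) denotes its distance. When \(\lambda=0\), the function \(w=u^p\) solves the fast diffusion equation \(\partial_tw=\Delta w^{(n-2)/(n+2)}\). We assume that \(n\ge4\) and \(\lambda<\lambdab\), and we put
\[
\lambdab=\frac{(n-1)^2}4,\qquad\lamc=\frac{n(n-2)}4,\qquad\mu=\lambda-\lamc,\qquad a=\frac{n-2}2 .
\]
With \(P=-\Delta-\lambda\), the formula \(\norm u^2=\langle Pu,u\rangle\) defines an equivalent norm on \(H^1(\HH^n)\). The energy, the residual, and the size of the residual are
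\[
J(v)=\frac12\norm v^2-\frac1{2^*}\int|v|^{2^*},\qquad\cR(v)=Pv-|v|^{p-1}v,\qquad\Gamma(v)=\dnorm{\cR(v)} .
\]

The solution of \eqref{eq1.1} vanishes at a finite time \(T\); see Lemma~\ref{Lem2.1}. The rescaling
\begin{equation}\label{eq1.2}
v(s)=\Bigl(\frac{4(T-t)}{n+2}\Bigr)^{-\frac{n-2}4}u(t),\qquad s=\frac{n+2}4\log\frac T{T-t},
\end{equation}
turns \eqref{eq1.1} into \(\partial_sv^p=-\cR(v)\). This is a gradient flow of \(J\), and its stationary equation is the critical Poincar\'e--Sobolev equation. Our aim is to describe \(v(s)\) as \(s\to\infty\).

By Mancini and Sandeep \cite{MS}, the stationary equation has a positive finite-energy solution exactly when \(\lambda>\lamc\). These solutions are the translates \(H_z\), \(z\in\HH^n\), of one radial function. Bhakta and Sandeep \cite{BS} showed that Palais--Smale sequences split into hyperbolic profiles and concentrating Euclidean bubbles. Residual estimates near hyperbolic profiles were obtained in \cite{BGKM1,BGKM2}, following the Euclidean theory of \cite{CFM,FG}; see \cite{DSW} for the sharp Euclidean rates in high dimensions. For \(\lambda>\lamc\), Wei, Yan, and Yang \cite{WYY} proved sharp estimates near one profile of each type. They also showed that every pair of profile numbers is realized by a nonnegative Palais--Smale sequence, and that different pairs can have the same energy. We ask which of these configurations the flow selects.

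For fast diffusion on \(\HH^n\), finite-time extinction was proved in \cite{BGV}. The extinction profile was identified by Grillo and Muratori \cite{GM}, and studied further in \cite{BGKM1}, for radial data and subcritical powers. At the critical power, del Pino and S\'aez \cite{dPS} proved convergence to one bubble in \(\RR^n\), and rates follow from \cite{CFM,FG}. In bounded Euclidean domains, Galaktionov and King \cite{GK} derived the radial asymptotics in a ball, and Sire, Wei, and Zheng \cite{SWZ} constructed bubbling solutions. Jin and Xiong proved convergence in the presence of a Brezis--Nirenberg term \cite{JX1} and described the dynamics of one bubble without that term \cite{JX2}. These two papers are closest to ours. For the energy-critical heat equation, Kim and Merle \cite{KM} classified radial multibubble dynamics in high dimensions.

Our first result concerns the parameter range of \cite{WYY}.

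\begin{theorem}\label{Thm1.1}
Let \(n\ge4\) and \(\lamc<\lambda<\lambdab\). For every nonzero \(0\le u_0\in H^1(\HH^n)\), there are \(z\in\HH^n\) and \(c,C>0\) such that
\[
\norm{v(s)-H_z}\le Ce^{-cs}\qquad(s\ge0).
\]
\end{theorem}

Thus the flow neither concentrates, nor splits, nor escapes to infinity, and no resonant value of \(\lambda\) has to be excluded.

For \(\lambda<\lamc\) there is no positive stationary solution, so the flow must concentrate. Define \(g:(0,\infty)\to(0,\infty)\) by requiring that \(g(4\sinh^2(r/2))\) be the multiple of the minimal Green function of \(P\) at distance \(r\) for which \(\tau^ag(\tau)\to1\) as \(\tau\to0\). We use the bubbles
\begin{equation}\label{eq1.3}
U_{\xi,\eps}=\kappa_n\eps^ag(\tau),\qquad\tau=\eps^2+4\sinh^2\frac{d(\cdot,\xi)}2,\qquad\kappa_n=[n(n-2)]^{a/2}.
\end{equation}
After rescaling, they converge to the Aubin--Talenti bubble \(W(x)=\kappa_n(1+|x|^2)^{-a}\).

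\begin{theorem}\label{Thm1.2}
Let \(n\ge5\) and \(\lambda<\lamc\). For every nonzero \(0\le u_0\in H^1(\HH^n)\), there are an integer \(k\ge1\), points \(\xi_1^*,\dots,\xi_k^*\in\HH^n\), and continuous parameters \(\xi_i(s),\eps_i(s)\) such that
\[
\Bigl\lVert v(s)-\sum_{i=1}^kU_{\xi_i(s),\eps_i(s)}\Bigr\rVert_\lambda\longrightarrow0\qquad(s\to\infty).
\]
For large \(s\) and \(i\ne j\),
\begin{equation}\label{eq1.4}
cs^{-\frac12}\le\eps_i\le Cs^{-\frac12+\frac1n},\qquad d(\xi_i,\xi_i^*)\le Cs^{-\frac12+\frac2n},\qquad d(\xi_i,\xi_j)\ge cs^{\frac1{2n}}\max\{\eps_i,\eps_j\}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[(i)] If \(\xi_i^*\ne\xi_j^*\) for every \(j\ne i\), then \(d(\xi_i,\xi_i^*)=o(\eps_i)\) and
\[
s\,\eps_i(s)^2\longrightarrow c_0=\frac{n(n+2)(n-2)^2(n-4)}{32(n^2-1)(\lamc-\lambda)}.
\]
\item[(ii)] If two of the limit points coincide, then \(\limsup_{s\to\infty}s^{\frac12-\frac1n}\max_i\eps_i(s)>0\).
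\item[(iii)] If \(k=2\) and \(\xi_1^*=\xi_2^*\), then
\[
s^{\frac12-\frac1n}\eps_i(s)\longrightarrow c_1\quad(i=1,2),\qquad s^{\frac12-\frac2n}d(\xi_1,\xi_2)\longrightarrow c_2,
\]
where \(c_1,c_2>0\) depend only on \(n,\lambda\) and are given by \eqref{eq5.7}.
\end{enumerate}
\end{theorem}

The last inequality in \eqref{eq1.4} excludes bubble towers. When the limit points are distinct, \(v(s)\) is asymptotic to the explicit function \(\sum_iU_{\xi_i^*,\sqrt{c_0/s}}\). For the fast diffusion equation, that is, for \(\lambda=0\), part (i) reads
\[
\eps_i^2=\frac{(n-2)(n-4)+o(1)}{2(n^2-1)\,|\log(T-t)|}.
\]
Our third result shows that both regimes occur. In particular, the exponents in the first two estimates of \eqref{eq1.4} are optimal.

\begin{theorem}\label{Thm1.3}
Let \(n\ge5\) and \(\lambda<\lamc\). Every radial solution has \(k=1\). There are smooth positive data for which \(k=2\) and \(\xi_1^*\ne\xi_2^*\). There are also smooth positive data for which \(k=2\) and \(\xi_1^*=\xi_2^*\).
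\end{theorem}

We do not treat \(n=3\), the value \(\lambda=\lamc\), or \(\lambda<\lamc\) in dimension four. For \(k\ge3\), the collisions are described only by \eqref{eq1.4} and (ii).

The proofs rest on two residual estimates, both valid for any finite number of profiles. For \(\mu>0\), the self-energy and the interactions both lower \(J\). This gives the one-sided inequality \(J(v)-c\le C\Gamma(v)^2\) near every Palais--Smale level \(c\), and hence finite length of the trajectory. The use of such an inequality to exclude bubbling is due to Brendle \cite{Bre} and was adapted to fast diffusion in \cite{JX1}.

For \(\mu<0\), the two effects have opposite signs. They cancel in the scale equations when bubbles of size \(\eps\) lie at distance about \(\eps^{(n-4)/(n-2)}\) from one another. The dilation pairing used in \cite{WYY} then gives no information. We test the residual against the dilation of a whole cluster instead, and obtain
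\begin{equation}\label{eq1.5}
\cE\le C\,\Gamma(v)^{\frac{n-2}{n-1}},
\end{equation}
where \(\cE\) is the sum of the squared scales and the interactions. The same exponent appears in \cite{CKW} for one bubble near the boundary of a Euclidean domain. Estimate \eqref{eq1.5} makes the remaining errors in the equations for the parameters integrable in time or relatively small. The colliding solutions are found on the threshold between merging and separate concentration.

Section~\ref{Sec2} collects the properties of the flow and of the bubbles. Section~\ref{Sec3} proves Theorem~\ref{Thm1.1}. Section~\ref{Sec4} proves \eqref{eq1.5}, and Section~\ref{Sec5} proves Theorems~\ref{Thm1.2} and~\ref{Thm1.3}.

We write \(f\lesssim f'\) for \(f\le Cf'\), and \(f\asymp f'\) when both inequalities hold. Constants depend on \(n\), \(\lambda\), and the number of profiles; along the flow they may also depend on the solution. We denote by \(S\) the Euclidean Sobolev constant and put \(E_0=S^{n/2}/n\) and \(p'=(2^*)'=(p+1)/p\).

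\section{The flow and the Euclidean bubble}\label{Sec2}

\subsection{Finite-energy solutions}

Let \(\cQ(u)=\norm u^2/\|u\|_{2^*}^2\). The facts below are standard; the monotonicity of \(\cQ\) goes back to Berryman and Holland \cite{BH}.

\begin{lemma}\label{Lem2.1}
There is a unique \(u:[0,\infty)\to H^1\) such that \(u(0)=u_0\), \(u^p\) is Lipschitz in \(H^{-1}\), and \eqref{eq1.1} holds for almost every \(t\). It is nonnegative and continuous in \(L^{2^*}\), and it vanishes at a finite time \(T\). On \([0,T)\), the quotient \(\cQ(u(t))\) is nonincreasing and right-continuous, and
\begin{equation}\label{eq2.1}
\|u(t)\|_{2^*}^{p-1}=\frac4{n+2}\int_t^T\cQ(u(t'))\,dt'.
\end{equation}
The function \(v\) is bounded in \(H^1\) and bounded away from zero in \(L^{2^*}\). For \(s_1<s_2\),
\begin{equation}\label{eq2.2}
J(v(s_1))-J(v(s_2))\ge\int_{s_1}^{s_2}\cD\,ds,\qquad\cD:=\frac{4p}{(p+1)^2}\|\partial_sv^{2^*/2}\|_2^2\gtrsim\Gamma(v)^2 .
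\end{equation}
Finally, for all but countably many \(t\), the solution map \(u_0\mapsto u(t)\) is continuous in \(H^1\) at the given datum.
\end{lemma}

\begin{proof}
For \(w=u^p\), equation \eqref{eq1.1} is the gradient flow in \(H^{-1}\) of the convex lower semicontinuous functional \(\frac1{p'}\int|w|^{p'}\). By \cite[Chapter III]{Bz}, it generates a contraction semigroup. The solution is right-differentiable everywhere, and the norm \(\norm{u(t)}\) of its derivative is nonincreasing and right-continuous. The function \(N=\int u^{2^*}\) satisfies \(N'=-p'\norm u^2\). Testing the resolvent equation with the negative part shows that nonnegativity is preserved.

For two solutions,
\begin{equation}\label{eq2.3}
\frac12\frac d{dt}\dnorm{u^p-\tilde u^p}^2=-\int(u^p-\tilde u^p)(u-\tilde u)\le-\frac{4p}{(p+1)^2}\|u^{2^*/2}-\tilde u^{2^*/2}\|_2^2 .
\end{equation}
Take \(\tilde u=u(\cdot+b)\), integrate in time, divide by \(b^2\), and let \(b\downarrow0\). This gives, in the sense of measures,
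\[
\frac12\frac d{dt}\norm u^2\le-\frac{4p}{(p+1)^2}\|\partial_tu^{2^*/2}\|_2^2\le-\frac p{(p+1)^2}\frac{(N')^2}N .
\]
The outer inequality says that \(\cQ\) is nonincreasing. Since \((N^{2/n})'=-\frac4{n+2}\cQ\) and \(\cQ\) is bounded below, we obtain \(T<\infty\), \eqref{eq2.1}, and the bounds on \(v\). The first inequality becomes \eqref{eq2.2} under \eqref{eq1.2}. H\"older's inequality gives \(\Gamma(v)\lesssim\|\partial_sv^p\|_{p'}\lesssim\cD^{1/2}\).

If the data converge in \(H^1\), then \eqref{eq2.3} shows that the equi-Lipschitz functions \(N\) converge locally uniformly. They are convex, so their derivatives converge wherever the limit is differentiable. At such times \(u^p\) converges in \(H^{-1}\), and both \(\|u\|_{2^*}\) and \(\norm u\) converge. Hence \(u\) converges in \(H^1\).
\end{proof}

The quantity \(X=\|v\|_{2^*}^{p-1}\) is the mean value of \(\cQ\) over \([t,T]\), and
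\begin{equation}\label{eq2.4}
J(v)=X^a\Bigl(\frac{\cQ}2-\frac X{2^*}\Bigr).
\end{equation}
Since \(X\le\cQ\), the energy decreases to a limit \(J_\infty>0\). We write \(h(s)=J(v(s))-J_\infty\).

\subsection{The bubble and its residual}

The function \(g\) solves \((4\tau+\tau^2)g''+n(2+\tau)g'+\lambda g=0\), which has regular singular points at zero and at infinity. As \(\tau\to0\),
\[
g(\tau)=\begin{cases}\tau^{-1}\bigl(1+\frac\mu4\tau\log\frac1\tau+O(\tau)\bigr),&n=4,\\[1mm]
\tau^{-a}\bigl(1+\frac\mu{2(n-4)}\tau+O(\tau^{3/2})\bigr),&n\ge5.\end{cases}
\]
At infinity, \(g\asymp\tau^{-\gamma}\) with \(\gamma=\frac{n-1}2+\sqrt{\lambdab-\lambda}\). These expansions can be differentiated, and \(|g^{(j)}|\lesssim\tau^{-j}g\).

Let \(U=U_{\xi,\eps}\). Put \(\partial^0=\eps\partial_\eps\), and let \(\partial^1,\dots,\partial^n\) be \(\eps\) times the center derivatives in an orthonormal frame. The symbol \(\partial\) stands for any of these operators. Set \(Z^l=\partial^lU\), and let \(\omega(\eps)=\eps^2\log(1/\eps)\) if \(n=4\) and \(\omega(\eps)=\eps^2\) if \(n\ge5\). For \(n\ge5\), define
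\[
A=-\frac\mu2\int_{\RR^n}W^2=-\frac{2(n-1)\mu\,S^{n/2}}{n(n-2)(n-4)},\qquad B=\kappa_n\int_{\RR^n}W^p,\qquad M=\frac{n^2-4}{4(n+1)}S^{n/2}.
\]

\begin{lemma}\label{Lem2.2}
For small \(\eps\),
\begin{equation}\label{eq2.5}
|\partial U|+|\partial^2U|\lesssim U,\qquad|\cR(U)|+|\partial\cR(U)|\lesssim\omega(\eps)\frac U\tau,\qquad\|U/\tau\|_{p'}\lesssim1 .
\end{equation}
If \(\mu>0\), then \(J(U)\le E_0-c\,\omega(\eps)\). If \(n\ge5\), then
\begin{equation}\label{eq2.6}
\begin{gathered}
\langle\cR(U),Z^0\rangle=(2A+o(1))\eps^2,\qquad J(U)=E_0+(A+o(1))\eps^2,\\
p\int U^{p-1}Z^lZ^{l'}=M\delta_{ll'}+O(\eps^2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function \(\varrho=\tau-\eps^2\) satisfies \(|\nabla\varrho|^2=4\varrho+\varrho^2\) and \(\Delta\varrho=n(2+\varrho)\). The equation for \(g\) therefore gives
\[
\cR(U)=\kappa_n\eps^{a+2}\bigl[(4+2\tau-\eps^2)g''+ng'-n(n-2)g^p\bigr].
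\]
For \(\tau\le1\), the expansions yield
\[
\cR(U)=\frac{\eps^2U}\tau\times\begin{cases}-6\mu\log\frac1\tau+O(1),&n=4,\\[1mm]
-\frac{4(n-1)\mu}{n-4}-\lamc\frac{\eps^2}\tau+O(\tau^{1/2}),&n\ge5.\end{cases}
\]
Together with the behavior at infinity and \(|\partial\tau|+|\partial^2\tau|\lesssim\tau\), this proves \eqref{eq2.5}.

After rescaling, \(Z^0\) converges to \(Z=aW(|x|^2-1)/(|x|^2+1)\), and \(\int W^pZ=0\). Evaluation of beta integrals gives
\[
\int_{\RR^n}\frac{WZ}{1+|x|^2}=\frac a{n-1}\int_{\RR^n}\frac{W^2}{1+|x|^2}>0,
\]
and for \(n\ge5\) this number equals \(\frac{n-4}{4(n-1)}\int W^2\). By dominated convergence, \(\langle\cR(U),Z^0\rangle/\omega(\eps)\) tends to a positive multiple of \(-\mu\), which is \(2A\) when \(n\ge5\). Since \(\partial^0J(U)=\langle\cR(U),Z^0\rangle\) and \(J(U)\to E_0\), integration in \(\eps\) gives the energy estimates. In normal coordinates, the last integrand in \eqref{eq2.6} differs from the Euclidean one by \(O(\tau U^{2^*})\). The Euclidean integral is \(pa^2S^{n/2}\delta_{ll'}/(n+1)=M\delta_{ll'}\).
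\end{proof}

\subsection{Configurations and global compactness}

A configuration \(\theta\) of type \((m,k)\) consists of \(m\) hyperbolic profiles \(H_z\) and \(k\) bubbles \eqref{eq1.3}, with \(m=0\) if \(\mu<0\). We list all its profiles as \(U_i\) and put \(\sigma=\sigma_\theta=\sum_iU_i\). The parameter derivatives are \(Z_i^l=\partial_i^lU_i\). For a hyperbolic profile they are the \(n\) center derivatives, and the first estimate in \eqref{eq2.5} holds by \cite[Proposition 3.1]{WYY}. Distances between parameters are measured in the metric for which the \(\partial_i^l\) are orthonormal.

For two Euclidean bubbles, set \(d_{ij}=d(\xi_i,\xi_j)\) and
\[
\tau_{ij}=\eps_i^2+\eps_j^2+4\sinh^2\frac{d_{ij}}2,\qquad D_{ij}=\min\{\tau_{ij}^{1/2},1\},\qquad q_{ij}=(\eps_i\eps_j)^ag(\tau_{ij}).
\]
Let \(\fs(\theta)\) be the sum of all the numbers \(\eps_i\), \(q_{ij}\), and \(e^{-d(z_i,z_j)}\) with \(i\ne j\). The condition \(\fs\to0\) is the usual separation of profiles. It implies \(\|U_iU_j\|_{2^*/2}\to0\) for \(i\ne j\).

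We use the following form of global compactness \cite{BS,ST}. The passage to nonnegative sequences is carried out in \cite[Section 5.1]{WYY}, and the profiles are identified by \cite{MS,CGS}. The cutoff bubbles of these references differ from \eqref{eq1.3} by \(o(1)\) in \(H^1\).

\begin{proposition}\label{Prop2.3}
Suppose that \(v_\ell\ge0\), \(J(v_\ell)\to c\), and \(\Gamma(v_\ell)\to0\). Along a subsequence, there are configurations \(\theta_\ell\) of a fixed type \((m,k)\) such that
\[
\fs(\theta_\ell)+\norm{v_\ell-\sigma_{\theta_\ell}}\to0,\qquad c=mJ(H_z)+kE_0 .
\]
If \(\mu<0\), then \(m=0\).
\end{proposition}

\section{Orthogonal decomposition and convergence for \texorpdfstring{$\lambda>\lamc$}{large lambda}}\label{Sec3}

\subsection{Coercivity and choice of parameters}

Let \(U_{(1)}\ge U_{(2)}\) be the two largest of the values \(U_i(x)\), with \(U_{(2)}=0\) if there is one profile. Define
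\[
L=P-p\sigma^{p-1},\qquad f=\sigma^p-\sum_iU_i^p,\qquad\beta=\sum_i\omega(\eps_i)+\|U_{(1)}^{p-1}U_{(2)}\|_{p'}.
\]
Both \(f\) and \((\sigma^{p-1}-U_i^{p-1})U_i\) are bounded by \(CU_{(1)}^{p-1}U_{(2)}\). Hence \eqref{eq2.5} gives
\begin{equation}\label{eq3.1}
\|f\|_{p'}+\dnorm{\cR(\sigma)}+\dnorm{LZ_i^l}+\dnorm{LU_i+(p-1)U_i^p}\lesssim\beta,
\end{equation}
and \(\beta\to0\) as \(\fs\to0\). Expanding the energy, we also obtain, for \(v=\sigma+\rho\) bounded in \(L^{2^*}\),
\begin{equation}\label{eq3.2}
\norm\rho^2\lesssim(J(v)-J(\sigma))_++\beta^2+\|\rho\|_{2^*}^2 .
\end{equation}
Put \(\Lambda_0(\rho)=\sum_i|\int U_i^p\rho|\) and \(\Lambda_1(\rho)=\sum_{i,l}|\int U_i^{p-1}Z_i^l\rho|\).

\begin{lemma}\label{Lem3.1}
If \(\fs\) is small, then every \(\rho\in H^1\) satisfies
\begin{equation}\label{eq3.3}
\langle L\rho,\rho\rangle\ge c\norm\rho^2-C\bigl(\Lambda_0(\rho)^2+\Lambda_1(\rho)^2\bigr),\qquad\norm\rho\lesssim\dnorm{L\rho}+\Lambda_1(\rho).
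\end{equation}
\end{lemma}

\begin{proof}
We follow the argument of \cite[Proposition 4.3]{WYY}. If the first estimate fails, there is a sequence with \(\fs\to0\), \(\norm\rho=1\), \(\Lambda_0+\Lambda_1\to0\), and \(\limsup\langle L\rho,\rho\rangle\le0\). Recenter at the \(i\)th profile, and rescale if it is Euclidean. Let \(\bar U_i\) be the limit profile and \(\rho^i\) a weak limit of \(\rho\). Then \(\rho^i\) is orthogonal to \(\bar U_i\) and to its parameter derivatives. The spectral gaps of \cite{BE} and \cite{GS,BGKM1} give
\[
p\int\bar U_i^{p-1}(\rho^i)^2\le(1-c)\|\rho^i\|^2,
\]
with the energy norm of the limit space on the right. Compactly supported functions transplanted to different profiles are asymptotically orthogonal, so Bessel's inequality gives \(\sum_i\|\rho^i\|^2\le1\). Since \(\|\sigma^{p-1}-\sum_iU_i^{p-1}\|_{n/2}\to0\), local compactness yields
\[
p\int\sigma^{p-1}\rho^2\longrightarrow\sum_ip\int\bar U_i^{p-1}(\rho^i)^2\le1-c,
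\]
a contradiction. The second estimate follows from the first, because \eqref{eq3.1} gives \(\Lambda_0(\rho)\lesssim\dnorm{L\rho}+\beta\norm\rho\).
\end{proof}

We say that \(\theta\) is \emph{adapted} to \(v\ge0\) if
\begin{equation}\label{eq3.4}
\int\Bigl(v^p-\sum_jU_j^p\Bigr)Z_i^l=0\qquad\text{for all }i,l .
\end{equation}
This variant of the decomposition in \cite{BC} is linear in \(v^p\), so it can be differentiated along the flow.

\begin{lemma}\label{Lem3.2}
If \(\fs(\theta_0)+\|v-\sigma_{\theta_0}\|_{2^*}=o(1)\), then there is an adapted \(\theta\) at distance \(o(1)\) from \(\theta_0\). It is a \(C^1\) function of \(v^p\in L^{p'}\). Up to permutation, it is the only adapted configuration of this type for which \(\fs(\theta)+\|v-\sigma_\theta\|_{2^*}\) is small.

If \(\theta\) is adapted, \(\rho=v-\sigma_\theta\), and \(\fs+\norm\rho\to0\), then, with \(\Gamma=\Gamma(v)\),
\begin{equation}\label{eq3.5}
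\Lambda_1(\rho)\le C\beta+o(\norm\rho),\qquad\norm\rho\lesssim\Gamma+\beta,\qquad J(v)=J(\sigma)+O(\Gamma^2+\beta^2).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq3.4} is \(o(1)\) at \(\theta_0\). Its derivative in \(\theta\) is the negative of the matrix
\begin{equation}\label{eq3.6}
p\int U_j^{p-1}Z_j^{l'}Z_i^l-\delta_{ij}\int\Bigl(v^p-\sum_{j'}U_{j'}^p\Bigr)\partial_i^{l'}Z_i^l .
\end{equation}
By \eqref{eq2.5}, this matrix is close to a fixed positive diagonal matrix on a small ball of fixed radius about \(\theta_0\). The contraction principle gives existence, local uniqueness, and \(C^1\) dependence.

For the uniqueness statement, suppose that \(\fs(\theta)+\fs(\theta')+\|\sigma_\theta-\sigma_{\theta'}\|_{2^*}\to0\). Take weak limits in the frame of one profile of \(\theta\). At most one profile of \(\theta'\) has a nonzero limit there, and this limit must be the given profile. Hence \(\theta'\) is at distance \(o(1)\) from a permutation of \(\theta\).

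Insert \(v^p-\sum_jU_j^p=f+p\sigma^{p-1}\rho+o_{L^{p'}}(\norm\rho)\) into \eqref{eq3.4}. This gives the bound for \(\Lambda_1\). Since \(L\rho=\cR(v)-\cR(\sigma)+o_{H^{-1}}(\norm\rho)\), estimate \eqref{eq3.3} gives the bound for \(\rho\). Finally, \(J(v)-J(\sigma)=O(\beta\norm\rho+\norm\rho^2)\).
\end{proof}

\subsection{A one-sided energy inequality}

\begin{proposition}\label{Prop3.3}
Let \(\mu>0\) and \(c>0\). There are \(\eta,C>0\) such that every \(v\ge0\) with \(|J(v)-c|+\Gamma(v)<\eta\) satisfies
\[
J(v)-c\le C\,\Gamma(v)^2 .
\]
\end{proposition}

\begin{proof}
It suffices to prove the estimate along a subsequence of any nonnegative Palais--Smale sequence at level \(c\). Apply Proposition~\ref{Prop2.3} and choose adapted configurations. Put
\[
\Omega=\sum_i\omega(\eps_i),\qquad I=\sum_{i\ne j}\int U_i^pU_j .
\]
Both quantities tend to zero. Since \((U_{(1)}^{p-1}U_{(2)})^{p'}\le U_{(1)}^pU_{(2)}\) and \(p'<2\),
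\[
\beta^2\lesssim\Omega^2+I^{2/p'}=o(\Omega+I).
\]

Next, \(\langle\cR(U_i),U_j\rangle=o(\Omega)\) for \(i\ne j\). This is trivial when \(U_i\) is hyperbolic. Otherwise, let \(\tau_i\) be the function \(\tau\) of the \(i\)th bubble. On \(\{\tau_i\le R\eps_i^2\}\) we have \(U_i/\tau_i\le C_RU_i^p\). On the complement, the \(L^{p'}\)-norm of \(U_i/\tau_i\) is small when \(R\) is large and \(\eps_i\) is small. Thus \(\int U_iU_j/\tau_i\to0\), and \eqref{eq2.5} proves the claim. Consequently,
\[
\sum_{i<j}\langle PU_i,U_j\rangle=\tfrac12I+o(\Omega).
\]

We now use the inequality \((x+y)^{p+1}\ge x^{p+1}+y^{p+1}+p(x^py+xy^p)\) for \(x,y\ge0\), as in \cite{CP}. To check it, take \(x=1\ge y\) and combine \((1+y)^p\ge1+py\) with \(py^{p-1}\le1+(p-1)y^p\). By induction, \(\int\sigma^{2^*}\ge\sum_i\int U_i^{2^*}+pI\). Lemma~\ref{Lem2.2} then gives
\[
J(\sigma)\le c-c'\Omega-\Bigl(\frac p{p+1}-\frac12\Bigr)I+o(\Omega)
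\]
with \(c'>0\). The term \(\beta^2\) in \eqref{eq3.5} is therefore absorbed, and \(J(v)\le c+C\Gamma(v)^2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Apply Proposition~\ref{Prop3.3} with \(c=J_\infty\). For large \(s\) it gives \(h\lesssim\Gamma(v)^2\); at times when \(\Gamma(v)\ge\eta/2\), this inequality is trivial. By \eqref{eq2.2}, \(h\) decays exponentially. Since \(\int_s^{s+1}\cD^{1/2}\le h(s)^{1/2}\), the function \(v^{2^*/2}\) converges exponentially in \(L^2\). Hence \(v\) converges exponentially in \(L^{2^*}\) to a nonzero \(v_\infty\ge0\).

Along times with \(\Gamma(v)\to0\), we find that \(v_\infty\) solves the stationary equation and that \(\norm v\to\norm{v_\infty}\). By \cite{MS}, \(v_\infty=H_z\) for some \(z\), and \(J_\infty=J(H_z)\). Estimate \eqref{eq3.2} with \(\sigma=H_z\) completes the proof.
\end{proof}

\section{Interactions and residual estimates for \texorpdfstring{$\lambda<\lamc$}{small lambda}}\label{Sec4}

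From now on \(n\ge5\) and \(\mu<0\), so \(A>0\) and all profiles are Euclidean. Set
\[
\cE=\sum_i\eps_i^2+\sum_{i<j}q_{ij},\qquad\cE_i=\eps_i^2+\sum_{j\ne i}q_{ij},\qquad\hat q_{ij}=q_{ij}+(\eps_i\eps_j)^a\lesssim\cE .
\]
We fix the exponents
\[
\delta=\frac3{2(n-2)},\qquad\nu=\frac{n+1}{n-2}.
\]
They satisfy \(\frac1{2a}<\delta<\frac1a\), \(\delta\le\frac12\), \(\nu<p\), and \(1+\delta<\nu\le\min\{2,a+\delta\}\). In this section, \(o(1)\) refers to the limit \(\fs+\norm\rho\to0\).

\subsection{Expansion of the residual}

\begin{lemma}\label{Lem4.1}
Let \(i\ne j\), and let \(\alpha_1>\alpha_2\ge1\) with \(\alpha_1+\alpha_2=2^*\). Then
\begin{gather}
\int U_i^{\alpha_1}U_j^{\alpha_2}\lesssim\hat q_{ij}^{\,\alpha_2},\qquad\|U_iU_j\|_{2^*/2}\lesssim\hat q_{ij}|\log\hat q_{ij}|,\label{eq4.1}\\
\eps_i^2\int\frac{U_iU_j}{\tau_i}\lesssim\eps_i\hat q_{ij},\label{eq4.2}\\
\langle PU_i,U_j\rangle=Bq_{ij}+O(\cE^\delta\hat q_{ij}).\label{eq4.3}
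\end{gather}
Formula \eqref{eq4.3} remains true after one parameter derivative is applied to both main terms. Moreover, \(\beta^2\lesssim\cE^\nu\).
\end{lemma}

\begin{proof}
If \(d_{ij}\le1\), the two bubbles are comparable to Euclidean ones on the ball of radius \(2\) about \(\xi_i\). On this ball, \eqref{eq4.1} is the usual interaction estimate \cite{Ba,FG}. Outside the ball of radius \(\frac12\) about its center, a bubble is \(O(\eps^a)\) in \(L^\infty\cap L^{2^*}\). Inside that ball, \(\int U^\alpha\lesssim\eps^{a\min\{\alpha,2^*-\alpha\}}\), with a logarithm when \(\alpha=2^*/2\). These bounds cover the remaining region and the case \(d_{ij}\ge1\).

On \(\{\tau_i\le1\}\), we have \(\eps_i^2U_i/\tau_i\asymp\eps_iU_i^{1+1/a}\). This set has bounded volume, so H\"older's inequality and \eqref{eq4.1} with \(\alpha_2=2^*/(2+1/a)\) bound its contribution to \eqref{eq4.2}. On the complement, \(U_i/\tau_i=O(\eps_i^a)\) in \(L^\infty\cap L^{p'}\), while \(U_j=O(\eps_j^a)\) in \(L^1+L^{2^*}\). This proves \eqref{eq4.2}.

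For \eqref{eq4.3}, assume by symmetry that \(\eps_i\le\eps_j\). Both main terms depend on the centers only through \(d_{ij}\), so the estimate for derivatives in \(\xi_i\) follows from the one for \(\xi_j\). It remains to consider \(\int\Pi\phi\), where \(\Pi\in\{PU_i,PZ_i^0\}\) is radial about \(\xi_i\) and \(\phi\in\{U_j,Z_j^l\}\). Write \(r=d(\cdot,\xi_i)\), \(D=D_{ij}\), and \(\vartheta=\eps_i^2/D^2\lesssim\hat q_{ij}^{1/a}\).

For \(r\le1\), we have \(|\Pi|\lesssim\eps_i^{a+2}(\eps_i+r)^{-n-2}\), and \(\Pi\) differs from its Euclidean counterpart by at most \(\tau_i\) times this bound. For a small fixed \(c\), it follows that
\[
\int_{r\le cD}PU_i=\frac B{\kappa_n}\eps_i^a\bigl(1+O(\vartheta|\log\vartheta|)\bigr).
\]
The same formula holds for \(PZ_i^0\), with an extra factor \(a\). On this ball, \(|\nabla^2\phi|\lesssim D^{-2}\eps_j^ag(\tau_{ij})\). Expand \(\phi\) at \(\xi_i\). The linear term integrates to zero, and the quadratic remainder contributes \(O(\vartheta|\log\vartheta|q_{ij})\). The region \(cD\le r\le1\) contributes \(O(\eps_i^{a+2}\eps_j^aD^{-n})=O(\vartheta\hat q_{ij})\). The region \(r\ge1\) is controlled by \eqref{eq4.2}. Replacing \(\tau_j(\xi_i)=\tau_{ij}-\eps_i^2\) by \(\tau_{ij}\) in the main term costs \(O(\vartheta q_{ij})\). Since \(\delta<1/a\) and \(\delta\le\frac12\), this proves \eqref{eq4.3} and its derivatives.

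If \(n\ge6\), then \(U_{(1)}^{p-1}U_{(2)}\le(U_{(1)}U_{(2)})^{p/2}\), and \eqref{eq4.1} gives \(\beta^2\lesssim\cE^p|\log\cE|^p\). If \(n=5\), estimate \eqref{eq4.1} with \(\alpha_2=p'\) gives \(\beta\lesssim\cE\).
\end{proof}

Define \(c_{ij}\) by \(\partial_i^0q_{ij}=ac_{ij}q_{ij}\). The properties of \(g\) give
\begin{equation}\label{eq4.4}
c_{ij}=1-2\bigl(1+O(D_{ij}^2)\bigr)\frac{\eps_i^2}{\tau_{ij}},\qquad\frac{\eps_i\eps_j}{D_{ij}^2}\lesssim\cE^{1/a},\qquad|\nabla_{\xi_i}q_{ij}|\lesssim\frac{q_{ij}}{D_{ij}}.
\end{equation}
In particular, \(c_{ij}\ge-1-o(1)\), and \(c_{ij}=1+o(1)\) if \(\eps_i\lesssim\eps_j\).

\begin{proposition}\label{Prop4.2}
Let \(\theta\) be adapted to \(v\), let \(\fs+\norm\rho\) be small, and put \(\zeta=\Gamma^2+\cE^\nu\). Then
\begin{align}
J(v)&=kE_0+A\sum_i\eps_i^2-B\sum_{i<j}q_{ij}+o(\cE)+O(\Gamma^2),\label{eq4.5}\\
\langle\cR(v),Z_i^0\rangle&=2A\eps_i^2-aB\sum_{j\ne i}c_{ij}q_{ij}+o(\cE_i)+O(\zeta),\label{eq4.6}\\
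\langle\cR(v),Z_i^l\rangle&=-B\sum_{j\ne i}\partial_i^lq_{ij}+O(\cE^\delta\cE_i+\zeta),\qquad1\le l\le n.\label{eq4.7}
\end{align}
\end{proposition}

\begin{proof}
Since \(p\le3\), we have pointwise
\[
\sigma^{2^*}=\sum_iU_i^{2^*}+2^*\sum_{i\ne j}U_i^pU_j+O\bigl((U_{(1)}U_{(2)})^{2^*/2}\bigr).
\]
Lemma~\ref{Lem4.1} and \eqref{eq2.6} now give the expansion of \(J(\sigma)\), and \eqref{eq3.5} gives \eqref{eq4.5}.

Write \(\cR(v)=\cR(\sigma)+L\rho-\mathcal N\). Here \(|\mathcal N|\lesssim\sigma^{p-2}\rho^2\), with an additional term \(|\rho|^p\) when \(p>2\). Since \(|Z_i^l|\lesssim\sigma\), we have \(\int|\mathcal NZ_i^l|\lesssim\norm\rho^2\). By \eqref{eq3.1} and \eqref{eq3.5},
\[
\langle\cR(v),Z_i^l\rangle=\sum_j\langle\cR(U_j),Z_i^l\rangle-\int fZ_i^l+O(\zeta).
\]

Fix \(\delta<\delta'<1/a\). By distinguishing the cases \(U_i=U_{(1)}\) and \(U_i\le U_{(2)}\), we obtain
\[
\Bigl|f-pU_i^{p-1}\sum_{j\ne i}U_j\Bigr|U_i\lesssim(U_{(1)}U_{(2)})^{\delta'}\sum_{j\ne i}\bigl(U_i^{p-2\delta'}U_j+U_j^{p-2\delta'}U_i\bigr).
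\]
As \(p-2\delta'>1\), H\"older's inequality and \eqref{eq4.1} bound the integral of the right side by \(C\cE^\delta\sum_j\hat q_{ij}\). Moreover,
\[
p\int U_i^{p-1}Z_i^lU_j=\partial_i^l\langle PU_i,U_j\rangle-\langle\partial_i^l\cR(U_i),U_j\rangle .
\]
For \(j\ne i\), the last pairing and \(\langle\cR(U_j),Z_i^l\rangle\) are \(O(\cE^{1/2}\hat q_{ij})\), by \eqref{eq2.5} and \eqref{eq4.2}. Thus \eqref{eq4.3} yields
\[
\langle\cR(v),Z_i^l\rangle=\langle\cR(U_i),Z_i^l\rangle-B\sum_{j\ne i}\partial_i^lq_{ij}+O\Bigl(\cE^\delta\sum_j\hat q_{ij}+\zeta\Bigr).
\]
The first term is given by \eqref{eq2.6} when \(l=0\). It vanishes for \(l\ge1\), by isometry invariance. Finally, \(\cE^\delta\sum_j\hat q_{ij}\lesssim\cE^\delta\cE_i+\cE^{a+\delta}\), and \(a+\delta\ge\nu\).
\end{proof}

\subsection{Dilation of a cluster}

\begin{proposition}\label{Prop4.3}
Under the hypotheses of Proposition~\ref{Prop4.2},
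\begin{align}
q_{ij}&\lesssim\min\{\eps_i,\eps_j\}^2+\Gamma+\cE^\nu,\label{eq4.8}\\
\cE&\lesssim(J(v)-kE_0)_++\Gamma,\label{eq4.9}\\
\cE&\lesssim\Gamma^{\frac{n-2}{n-1}}.\label{eq4.10}
\end{align}
\end{proposition}

\begin{proof}
Order the scales so that \(\eps_1\le\dots\le\eps_k=:\eps\). The left sides of \eqref{eq4.6} and \eqref{eq4.7} are \(O(\Gamma)\). Following Bahri \cite{Ba}, multiply \eqref{eq4.6} by \(2^{-i}\) and sum over \(i\le i_0\). By \eqref{eq4.4}, each \(q_{ij}\) with \(i<j\) and \(i\le i_0\) has coefficient at most \(-aB2^{-i-2}\). The errors \(o(\cE_i)\) involve only these interactions and scales not exceeding \(\eps_{i_0}\). This proves \eqref{eq4.8}.

If \eqref{eq4.9} fails, there is a sequence along which its right side is \(o(\cE)\). By \eqref{eq4.8}, \(\cE\asymp\eps^2\). Along a subsequence, each pair satisfies either \(q_{ij}=o(\cE)\) or \(\eps_i\asymp\eps_j\). In the latter case, \(c_{ij}\) and \(c_{ji}\) tend to one. Summing \eqref{eq4.6} over \(i\) gives \(A\sum_i\eps_i^2=aB\sum_{i<j}q_{ij}+o(\cE)\). Then \eqref{eq4.5} yields
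\[
J(v)-kE_0=A\Bigl(1-\frac1a\Bigr)\sum_i\eps_i^2+o(\cE),
\]
which is a contradiction because \(a>1\).

If \eqref{eq4.10} fails, there is a sequence with \(\Gamma=o(\cE^{1+1/(2a)})\). Again \(\cE\asymp\eps^2\), and
\begin{equation}\label{eq4.11}
\Gamma+\cE^{1+\delta}+\zeta=o(\eps^{2+1/a}).
\end{equation}
Put \(d_*=\eps^{1-1/a}\). Pass to a subsequence along which all the ratios \(\eps_i/\eps\) and \(d_{ik}/d_*\) converge in \([0,\infty]\). Let
\[
\cI=\{i:\ \eps_i\asymp\eps,\ d_{ik}\lesssim d_*\},\qquad\cX=\sum_{i\in\cI}\bigl(\eps_i\partial_{\eps_i}+Y(\xi_i)\cdot\nabla_{\xi_i}\bigr),
\]
where \(Y\) is the gradient of \(\frac12d(\cdot,\xi_k)^2\). For \(i\in\cI\), we have \(|Y(\xi_i)|/\eps_i\lesssim\eps^{-1/a}\). The corresponding combination of \eqref{eq4.6} and \eqref{eq4.7}, together with \eqref{eq4.11}, gives
\begin{equation}\label{eq4.12}
2A\sum_{i\in\cI}\eps_i^2-B\sum_{i<j}\cX q_{ij}=o(\eps^2).
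\end{equation}
We claim that every \(\cX q_{ij}\) is \(o(\eps^2)\). Since \(k\in\cI\), this contradicts \eqref{eq4.12}.

Suppose that \(i,j\in\cI\). The derivative of \(Y\) is the identity up to \(o(1)\) on the cluster, so \(\cX\tau_{ij}=(2+o(1))\tau_{ij}\). Since \(\tau_{ij}\to0\), it follows that \(\cX q_{ij}=o(q_{ij})=o(\eps^2)\).

Suppose that \(i\in\cI\) and \(j\notin\cI\). Then \(|\cX q_{ij}|\lesssim q_{ij}(1+d_*/D_{ij})\). If \(\eps_j\asymp\eps\), then \(D_{ij}/d_*\to\infty\), and \(q_{ij}\lesssim(\eps/D_{ij})^{2a}=o(\eps^2)\). If \(\eps_j=o(\eps)\), then \(q_{ij}=o(\eps^2)\) by \eqref{eq4.8}, and we may assume that \(D_{ij}<d_*\). Estimate \eqref{eq4.8} leaves two possibilities. If \(q_{ij}\lesssim\Gamma+\cE^\nu\), then \(D_{ij}\gtrsim\eps\) and \eqref{eq4.11} give \(q_{ij}d_*/D_{ij}=o(\eps^2)\). If \(q_{ij}\lesssim\eps_j^2\), then \(q_{ij}\asymp(\eps\eps_j/D_{ij}^2)^a\) gives
\[
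\frac{q_{ij}d_*}{D_{ij}}\asymp\frac{q_{ij}^{1+1/(2a)}d_*}{(\eps\eps_j)^{1/2}}\lesssim\eps^2\Bigl(\frac{\eps_j}\eps\Bigr)^{\frac32+\frac1a}=o(\eps^2).
\]
The remaining pairs are not affected by \(\cX\). This proves the claim.
\end{proof}

\section{Concentration rates and collisions}\label{Sec5}

\subsection{Equations for the parameters}

\begin{lemma}\label{Lem5.1}
Let \(v\) solve \(\partial_sv^p=-\cR(v)\) on an interval on which there is a continuous adapted \(\theta(s)\) with \(\fs+\norm\rho\) small. Then \(\theta\) is locally absolutely continuous, \(|\dot\theta|\lesssim\Gamma\), and almost everywhere
\begin{align}
M\frac{\dot\eps_i}{\eps_i}&=-2A\eps_i^2+aB\sum_{j\ne i}c_{ij}q_{ij}+o(\cE_i)+O(\zeta),\label{eq5.1}\\
M\frac{\dot\xi_i}{\eps_i}&=B\eps_i\sum_{j\ne i}\nabla_{\xi_i}q_{ij}+O(\cE^\delta\cE_i+\zeta).\label{eq5.2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq2.2}, \(v^p\) is locally absolutely continuous in \(L^{p'}\), so Lemma~\ref{Lem3.2} gives the regularity of \(\theta\). Differentiate \eqref{eq3.4}. The matrix \eqref{eq3.6}, applied to \(\dot\theta\), equals the vector with entries \(-\langle\cR(v),Z_i^l\rangle\). By \eqref{eq2.6}, \eqref{eq3.5}, and Lemma~\ref{Lem4.1}, this matrix is \(M\,\mathrm{Id}+O(\zeta^{1/2})\). Hence \(|\dot\theta|\lesssim\Gamma\), and
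\[
M\dot\theta_i^l=-\langle\cR(v),Z_i^l\rangle+O(\zeta).
\]
Now apply Proposition~\ref{Prop4.2}.
\end{proof}

We use the following elementary fact. If \(x>0\), \(\zeta\in L^1(s_0,\infty)\), and \(b,\varkappa>0\), then
\begin{equation}\label{eq5.3}
\frac{\dot x}x=-(b+o(1))x^\varkappa+O(\zeta)\quad\Longrightarrow\quad s\,x^\varkappa\to\frac1{b\varkappa}.
\end{equation}
If \(\dot x/x\) is only bounded below in this way, then \(\liminf sx^\varkappa\ge1/(b\varkappa)\). To see this, multiply \(x\) by the exponential of the integral over \((s,\infty)\) of the last term, and differentiate the power \(-\varkappa\) of the product.

\begin{proof}[Proof of Theorem~\ref{Thm1.2}: decomposition, \eqref{eq1.4}, \textup{(i)}, and \textup{(ii)}]
\emph{Step 1: decomposition at all large times.} By \eqref{eq2.2}, for each large \(s\) there is \(s'\in[s-1,s]\) with \(\Gamma(v(s'))=o(1)\), and \(\|v(s)-v(s')\|_{2^*}=o(1)\). Proposition~\ref{Prop2.3} shows that \(J_\infty=kE_0\) for an integer \(k\ge1\). It also shows that \(v(s)\) is at distance \(o(1)\) in \(L^{2^*}\) from a sum of \(k\) bubbles with \(\fs=o(1)\). By \eqref{eq3.2}, the same holds in \(H^1\). Lemma~\ref{Lem3.2} and the continuity of \(v\) in \(L^{2^*}\) provide a continuous adapted \(\theta(s)\) with \(\fs+\norm\rho\to0\).

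\emph{Step 2: decay of the energy.} Estimates \eqref{eq4.5} and \eqref{eq4.10} give \(h\lesssim\Gamma^{(n-2)/(n-1)}\). By \eqref{eq2.2}, \(-\dot h\gtrsim h^{2(n-1)/(n-2)}\) in the sense of measures. Hence \(h\lesssim s^{-(n-2)/n}\). Also \(h>0\), since \(\Gamma>0\) by \eqref{eq4.10}.

We claim that \(\cE\lesssim h\) at every large time. Let \(C_1\) be the constant in \eqref{eq4.9}. Given \(s\), let \(s_1\ge s\) be the first time at which \(\cE\le2C_1h(s)\). On \((s,s_1)\), estimate \eqref{eq4.9} gives \(\cE\lesssim\Gamma\), so \(|\dot\cE|\lesssim\cE|\dot\theta|\lesssim\Gamma^2\). Therefore \(\cE(s)\le2C_1h(s)+C\int_s^\infty\Gamma^2\lesssim h(s)\). We have proved
\begin{equation}\label{eq5.4}
\cE(s)+\int_s^\infty\Gamma^2\lesssim h(s)\lesssim s^{-\frac{n-2}n}.
\end{equation}
In particular, \(\cE^\nu\lesssim s^{-1-1/n}\), and \(\zeta\) is integrable.

\emph{Step 3: proof of \eqref{eq1.4}.} The upper bound for the scales is contained in \eqref{eq5.4}. Moreover,
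\[
\int_s^{2s}|\dot\xi_i|\lesssim\int_s^{2s}\eps_i\Gamma\lesssim s^{1/2}h(s)\lesssim s^{-\frac12+\frac2n}.
\]
Since \(n\ge5\), summation over dyadic intervals gives the limit \(\xi_i^*\) and the stated rate.

If \(\eps_i\) is the smallest scale, then \(c_{ij}=1+o(1)\) for all \(j\), and \eqref{eq5.1} gives \(M\dot\eps_i/\eps_i\ge-(2A+o(1))\eps_i^2-C\zeta\). Applying \eqref{eq5.3} to \(\min_i\eps_i\), we obtain \(\eps_i\gtrsim s^{-1/2}\) for every \(i\). Thus \(\eps_i/\eps_j\lesssim s^{1/n}\), and \eqref{eq4.4} gives
\begin{equation}\label{eq5.5}
\frac{\eps_i^2}{D_{ij}^2}\lesssim\frac{\eps_i}{\eps_j}\cE^{1/a}\lesssim s^{-1/n}.
\end{equation}
This proves the last inequality in \eqref{eq1.4}. It also shows that all \(c_{ij}\) tend to one.

\emph{Step 4: proof of \textup{(i)}.} Here \(q_{ij}\lesssim(\eps_i\eps_j)^a=o(\eps_i^2)\). This is immediate if \(n\ge6\). If \(n=5\), it follows from \(\eps_i^{-1/2}\eps_j^{3/2}\lesssim s^{1/4-9/20}\). Equations \eqref{eq5.1} and \eqref{eq5.3} give \(s\eps_i^2\to M/(4A)=c_0\). Then \(\cE_i\lesssim1/s\), so \(|\dot\xi_i|/\eps_i\) is integrable by \eqref{eq5.2}. Hence \(d(\xi_i,\xi_i^*)=o(\eps_i)\).

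\emph{Step 5: proof of \textup{(ii)}.} Suppose that \(\max_i\eps_i^2=o(s^{-(n-2)/n})\). By \eqref{eq4.5} and \eqref{eq5.4}, \(h\lesssim\max_i\eps_i^2+\Gamma^2\). Evaluate this at a time in \([s/2,s]\) at which \(\Gamma^2\lesssim h(s/2)/s\). Since \(h\) is monotone, we get \(h=o(s^{-(n-2)/n})\). Consequently,
\[
\cE^{1+1/a}+s^{-\frac1{2n}}\cE^{1+\delta}=o(1/s),\qquad s^{-1/n}\int_s^{2s}\Gamma=o(1).
\]

Let \(\cI\) be the set of all indices with a given limit point, and suppose that it has at least two elements. Put \(\ell(s)=\max_{i,j\in\cI}d_{ij}\). By \eqref{eq1.4}, \(\ell\gtrsim s^{1/(2n)}\eps_i\) for \(i\in\cI\). In \eqref{eq5.2}, the indices \(j\notin\cI\) contribute \(O(\cE^{3/2})\). For distinct \(i,j\in\cI\), we have \(q_{ij}^{1/a}\asymp\eps_i\eps_j/d_{ij}^2\) and \(d_{ij}\le\ell\). Hence
\[
\frac{|\dot\ell|}\ell\lesssim\sum_{\substack{i,j\in\cI\\i\ne j}}\frac{\eps_i}{\eps_j}q_{ij}^{1+1/a}+s^{-\frac1{2n}}\bigl(\cE^{1+\delta}+\zeta\bigr).
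\]
By \eqref{eq4.8} and \eqref{eq5.5},
\[
\frac{\eps_i}{\eps_j}q_{ij}^{1+1/a}\lesssim\frac{\eps_i}{\eps_j}\cE^{1/a}\bigl(\eps_j^2+\Gamma+\cE^\nu\bigr)\lesssim\cE^{1+1/a}+s^{-1/n}\bigl(\Gamma+\cE^\nu\bigr).
\]
It follows that \(\log\ell(2s)-\log\ell(s)\to0\). This is impossible, because \(\ell\lesssim s^{-1/2+2/n}\).
\end{proof}

\subsection{Collision of two bubbles}

Let \(k=2\), and write \(q=q_{12}\), \(\Sigma=\eps_1^2+\eps_2^2\), and \(y=\log\bigl(aBq/(A\Sigma)\bigr)\). Whenever \(\Sigma=o(D_{12}^2)\), Lemma~\ref{Lem5.1} gives the following relations, each up to an error \(o(\cE)+O(\Gamma^2)\):
\begin{equation}\label{eq5.6}
\begin{aligned}
M\frac d{ds}\log q&=2aA\Sigma(e^y-1),&\qquad M\frac d{ds}\log\frac{\eps_1}{\eps_2}&=-2A(\eps_1^2-\eps_2^2),\\
M\frac d{ds}\log\Sigma&\le2A\Sigma(e^y-1),&M\dot y&\ge2(a-1)A\Sigma(e^y-1).
\end{aligned}
\end{equation}
The two inequalities come from \(2(\eps_1^4+\eps_2^4)\ge\Sigma^2\). They are equalities, up to the same error, when \(\eps_1/\eps_2=1+o(1)\).

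\begin{proof}[Proof of Theorem~\ref{Thm1.2}\textup{(iii)}]
By \eqref{eq5.5}, the relations \eqref{eq5.6} apply. Recall that \(\int^\infty\Gamma^2<\infty\), whereas \(\int^\infty\cE=\infty\) by \eqref{eq1.4}.

Suppose that \(\limsup y>0\). Starting from a sufficiently late time, the inequality for \(\dot y\) keeps \(y\) above a positive constant. Then \(\log q\to+\infty\), which is absurd. Hence \(\limsup y\le0\) and \(\cE\asymp\Sigma\). The equation for the ratio of the scales now gives \(\eps_1/\eps_2\to1\), so the inequalities in \eqref{eq5.6} become equalities.

Suppose next that \(\liminf y<0\). The equation for \(y\) then forces \(y\to-\infty\). Thus \(q=o(\eps_i^2)\), and \eqref{eq5.1} and \eqref{eq5.3} give \(s\eps_i^2\to c_0\). This contradicts (ii). Therefore \(y\to0\).

Write \(\eps=\eps_1\). Since \(d_{12}\to0\), we have \(q=(1+o(1))(\eps/d_{12})^{2a}\), and so
\[
d_{12}=(K+o(1))\,\eps^{1-1/a},\qquad K=\Bigl(\frac{aB}{2A}\Bigr)^{\frac1{2a}}.
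\]
As \(\cE^\delta=o(\eps/d_{12})\), equation \eqref{eq5.2} gives
\[
M\frac{\dot d_{12}}{d_{12}}=-(8A+o(1))\frac{\eps^4}{d_{12}^2}+O(\zeta).
\]
Here \(\eps^4/d_{12}^2\) is asymptotic to a constant multiple of \(d_{12}^{2n/(n-4)}\). By \eqref{eq5.3}, \(s\eps^4/d_{12}^2\to(n-4)M/(16nA)\). This proves (iii), with
\begin{equation}\label{eq5.7}
c_1=\Bigl(\frac{(n-4)MK^2}{16nA}\Bigr)^{\frac{n-2}{2n}},\qquad c_2=Kc_1^{\frac{n-4}{n-2}}.
\end{equation}
\end{proof}

\subsection{Existence of separated and colliding solutions}

Put \(\cQ_k=k^{2/n}S\). A solution with \(k\) bubbles satisfies \(\cQ(u(t))\downarrow\cQ_k\) as \(t\uparrow T\). Let \(\iota\) be the geodesic symmetry about a point \(o\). A function is \emph{even} if it is invariant under \(\iota\). A configuration is \emph{symmetric} if it has the form \(((\xi,\eps),(\iota\xi,\eps))\). We call a solution \emph{separated} if \(k=2\) and \(\xi_1^*\ne\xi_2^*\).

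\begin{lemma}\label{Lem5.2}
There is \(\eta>0\) with the following property. Let \(u_0\ge0\) be even. Suppose that \(\norm{bu_0-\sigma_\theta}<\eta\) for some \(b>0\) and some symmetric \(\theta\) with \(\cE(\theta)<\eta\) and \(y(\theta)<-3\). Then the solution is separated.
\end{lemma}

\begin{proof}
We write \(o_\eta(1)\) for quantities that tend to zero with \(\eta\). Thus \(\cQ(u_0)=\cQ_2+o_\eta(1)\).

We first choose the time used in the rescaling. If \(\cQ(u(t))>\cQ_2\) for all \(t<T\), put \(T'=T\) and \(s_1=\infty\). Otherwise, let \(t_1\) be the first time at which \(\cQ\le\cQ_2\), and define \(T'>t_1\) by
\[
\cQ_2\,(T'-t_1)=\int_{t_1}^T\cQ .
\]
Define \(v\) and \(s\) by \eqref{eq1.2} with \(T'\) in place of \(T\); in the second case, let \(s_1\) correspond to \(t_1\). The equation for \(v\), \eqref{eq2.2}, and \eqref{eq2.4} are unchanged. By \eqref{eq2.1},
\[
\cQ_2\le X\le\cQ\le\cQ(u_0)\quad\text{on }[0,s_1).
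\]
The right side of \eqref{eq2.4} increases with \(X\) for \(X\le\cQ\). Hence \(2E_0\le J(v)\le2E_0+o_\eta(1)\) on \([0,s_1)\), and
\[
\int_0^{s_1}\Gamma^2=o_\eta(1).
\]
If \(s_1<\infty\), then \(X(s_1)=\cQ_2\) and \(J(v(s_1))\le2E_0\). In both cases, \(v(0)\) is a multiple of \(u_0\) with \(X(0)=\cQ_2+o_\eta(1)\), so \(\norm{v(0)-\sigma_\theta}=o_\eta(1)\).

Fix a small \(\eta_1>0\). Consider the maximal interval in \([0,s_1]\), starting at zero, on which there is a continuous adapted configuration with
\[
\cE\le\eta_1,\qquad\|\rho\|_{2^*}\le\eta_1,\qquad y\le-1 .
\]
Since \(v\) is even, this configuration is symmetric, by the uniqueness in Lemma~\ref{Lem3.2}. Estimate \eqref{eq3.2} shows that \(\norm\rho\) is small. If \(\eta_1\) is small enough, then \eqref{eq5.6} gives \(\dot y\le C\Gamma^2\) and \((\log\Sigma)^{\displaystyle\cdot}\le C\Gamma^2\). Therefore \(y\le-2\) and \(\cE\lesssim\eta\) on this interval.

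To control \(\rho\), expand \(X^{n/2}=\int v^{2^*}\) about \(\sigma\), using \(\int\sigma^{2^*}=\cQ_2^{n/2}+O(\cE)\). By symmetry, \(\int U_1^p\rho=\int U_2^p\rho\). It follows that
\[
\Lambda_0(\rho)\lesssim|X-\cQ_2|+\cE+\beta\norm\rho+\norm\rho^2 .
\]
Since \(y\le-2\), we have \(J(\sigma)\ge2E_0+c\,\cE\). Expand \(J(v)\) to second order, and use \eqref{eq3.3}, \eqref{eq3.5}, and \(\beta^2=o(\cE)\). This gives
\begin{equation}\label{eq5.8}
J(v)\ge2E_0+c\,\cE+c\norm\rho^2-C(X-\cQ_2)^2 .
\end{equation}
In particular, \(\norm\rho=o_\eta(1)\). For small \(\eta\), all three defining inequalities are improved, so the interval extends to \(s_1\).

If \(s_1<\infty\), then \eqref{eq5.8} gives \(J(v(s_1))>2E_0\), a contradiction. Thus \(T'=T\), \(k=2\), and \(y\le-2\) for all \(s\). A collision would imply \(y\to0\), as shown in the proof of Theorem~\ref{Thm1.2}(iii). Hence the solution is separated.
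\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.3}]
For a radial solution, the uniqueness in Lemma~\ref{Lem3.2} makes the finite set of centers invariant under rotations. All centers then lie at the origin, and \eqref{eq1.4} forces \(k=1\).

Let \(\xi_r\), \(0\le r\le1\), be a unit-speed geodesic starting at \(o\). For a small fixed \(\eps\), consider the even data
\[
u_{0,r}=U_1+U_2,\qquad U_1=U_{\xi_r,\eps},\qquad U_2=U_{\iota\xi_r,\eps}.
\]
As in \cite{BC}, use the pointwise bound \(U_1^p+U_2^p\le u_{0,r}\,(U_1^{2^*}+U_2^{2^*})^{2/n}\) and H\"older's inequality. Together with \eqref{eq2.5}, they give, uniformly in \(r\),
\[
\norm{u_{0,r}}^2=\int(U_1^p+U_2^p)u_{0,r}+O(\eps^2)\le(\cQ_2+o(1))\|u_{0,r}\|_{2^*}^2\qquad(\eps\to0).
\]
Thus \(\cQ(u_{0,r})<\cQ_3\), and each of the corresponding solutions has \(k\le2\).

Let \(\mathcal O_1\) be the set of \(r\) for which \(k=1\), and let \(\mathcal O_2\) be the set of \(r\) for which the solution is separated. The datum at \(r=0\) is radial, so \(0\in\mathcal O_1\). At \(r=1\) we have \(q\asymp\eps^{n-2}=o(\eps^2)\), so \(1\in\mathcal O_2\) by Lemma~\ref{Lem5.2}.

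Both sets are open in \([0,1]\). If \(r\in\mathcal O_1\), then \(\cQ(u(t))<\cQ_2\) for \(t\) close to \(T\). By the last assertion of Lemma~\ref{Lem2.1}, this inequality persists at one such time for nearby data. If \(r\in\mathcal O_2\), then \(\iota\) permutes the two adapted bubbles. It must exchange them, because their limit points are distinct. Moreover, \(\cE\to0\), \(\norm\rho\to0\), and \(y\to-\infty\). Hence \(u(t)\) satisfies the hypotheses of Lemma~\ref{Lem5.2} for \(t\) close to \(T\). These hypotheses again persist for nearby even data.

Since \([0,1]\) is connected, some \(r\) belongs to neither set. The corresponding solution has \(k=2\) and \(\xi_1^*=\xi_2^*\).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ba} A. Bahri, \emph{Critical Points at Infinity in Some Variational Problems}, Pitman Res. Notes Math. Ser. 182, Longman, 1989.
\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988), 253--294.
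\bibitem{BH} J. G. Berryman and C. J. Holland, Stability of the separable solution for fast diffusion, \emph{Arch. Rational Mech. Anal.} 74 (1980), 379--388.
\bibitem{BGKM1} M. Bhakta, D. Ganguly, D. Karmakar, and S. Mazumdar, Sharp quantitative stability of Poincar\'e--Sobolev inequality in the hyperbolic space and applications to fast diffusion flows, \emph{Calc. Var. Partial Differential Equations} 64 (2025), Paper No. 23.
\bibitem{BGKM2} M. Bhakta, D. Ganguly, D. Karmakar, and S. Mazumdar, Sharp quantitative stability of Struwe's decomposition of the Poincar\'e--Sobolev inequalities on the hyperbolic space: Part I, \emph{Adv. Math.} 479 (2025), 110447.
\bibitem{BS} M. Bhakta and K. Sandeep, Poincar\'e--Sobolev equations in the hyperbolic space, \emph{Calc. Var. Partial Differential Equations} 44 (2012), 247--269.
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.
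\bibitem{BGV} M. Bonforte, G. Grillo, and J. L. V\'azquez, Fast diffusion flow on manifolds of nonpositive curvature, \emph{J. Evol. Equ.} 8 (2008), 99--128.
\bibitem{Bre} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, \emph{J. Differential Geom.} 69 (2005), 217--278.
\bibitem{Bz} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CGS} L. Caffarelli, B. Gidas, and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.
\bibitem{CP} G. Cerami and D. Passaseo, Existence and multiplicity results for semilinear elliptic Dirichlet problems in exterior domains, \emph{Nonlinear Anal.} 24 (1995), 1533--1547.
\bibitem{CKW} H. Chen, S. Kim, and J. Wei, Sharp quantitative stability estimates for the Brezis--Nirenberg problem, arXiv:2506.07602.
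\bibitem{CFM} G. Ciraolo, A. Figalli, and F. Maggi, A quantitative analysis of metrics on \(\RR^n\) with almost constant positive scalar curvature, with applications to fast diffusion flows, \emph{Int. Math. Res. Not.} (2018), 6780--6797.
\bibitem{dPS} M. del Pino and M. S\'aez, On the extinction profile for solutions of \(u_t=\Delta u^{(N-2)/(N+2)}\), \emph{Indiana Univ. Math. J.} 50 (2001), 611--628.
\bibitem{DSW} B. Deng, L. Sun, and J. Wei, Sharp quantitative estimates of Struwe's decomposition, \emph{Duke Math. J.} 174 (2025), 159--228.
\bibitem{FG} A. Figalli and F. Glaudo, On the sharp stability of critical points of the Sobolev inequality, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 201--258.
\bibitem{GK} V. A. Galaktionov and J. R. King, Fast diffusion equation with critical Sobolev exponent in a ball, \emph{Nonlinearity} 15 (2002), 173--188.
\bibitem{GS} D. Ganguly and K. Sandeep, Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space, \emph{Commun. Contemp. Math.} 17 (2015), 1450019.
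\bibitem{GM} G. Grillo and M. Muratori, Radial fast diffusion on the hyperbolic space, \emph{Proc. Lond. Math. Soc.} 109 (2014), 283--317.
\bibitem{JX1} T. Jin and J. Xiong, Bubbling and extinction for some fast diffusion equations in bounded domains, arXiv:2008.01311.
\bibitem{JX2} T. Jin and J. Xiong, Extinction profiles for the Sobolev critical fast diffusion equation in bounded domains. I. One bubble dynamics, arXiv:2407.06757.
\bibitem{KM} K. Kim and F. Merle, On classification of global dynamics for energy-critical equivariant harmonic map heat flow and radial nonlinear heat equation, \emph{Comm. Pure Appl. Math.} 78 (2025).
\bibitem{MS} G. Mancini and K. Sandeep, On a semilinear elliptic equation in \(\HH^n\), \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 635--671.
\bibitem{ST} K. Sandeep and C. Tintarev, Profile decomposition of Struwe--Solimini for manifolds with bounded geometry, \emph{Ann. Mat. Pura Appl.} 198 (2019).
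\bibitem{SWZ} Y. Sire, J. Wei, and Y. Zheng, Extinction behaviour for the fast diffusion equations with critical exponent and Dirichlet boundary conditions, arXiv:2006.01308.
\bibitem{WYY} J. Wei, Z. Yan, and Z. Yang, Sharp stability for mixed bubbles on hyperbolic space, arXiv:2610.15920.
\end{thebibliography}

\end{document}
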